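\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\tX}{\widetilde X}
\newcommand{\tg}{\tilde g}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The minimal bases over which mode-locking is generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal homeomorphisms over which mode-locking is dense among forced circle maps. For continuous fibers, the condition is that the Schwartzman functions of the base have dense rational span. For $C^r$ fibers, $1\le r\le\infty$, and for analytic fibers, exactly one more condition is needed: the base must have zero mean dimension. In particular, mode-locking is open and dense in every fiber regularity over every strictly ergodic base. This extends theorems of Zhang and of Wang--Zhang.
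\end{abstract}

\maketitle

\section{Introduction}

A circle homeomorphism is mode-locked when small perturbations do not change its rotation number, and such maps are dense in every regularity. Herman \cite{H} defined a rotation number for circle maps driven by a base dynamics, and Bjerkl\"ov and J\"ager \cite{BJ} characterised mode-locking over irrational rotations by trapping annuli. Whether mode-locking remains dense depends on the base.

Wang, Zhou and J\"ager \cite{WZJ} proved $C^0$ density over a generic rotation. Following work of Avila, Bochi and Damanik \cite{ABD} on $\mathrm{SL}(2,\R)$-cocycles, Zhang \cite{Z} proved it over every strictly ergodic base with a non-periodic factor of finite dimension. Wang and Zhang \cite{WZ} obtained density for $C^r$ fibers over such bases, provided that the range of the Schwartzman asymptotic cycle is dense in $\R$. We give necessary and sufficient conditions, for all minimal bases and all fiber regularities.

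Throughout, $g$ is a minimal homeomorphism of an infinite compact metric space $X$, and $\mu$ ranges over its invariant probability measures. We work directly with lifts.

\begin{defi}
A \emph{$g$-forced map} is a homeomorphism $F(\theta,y)=(g\theta,F_\theta(y))$ of $X\times\R$ with $F_\theta(y+1)=F_\theta(y)+1$. These maps form the space $\cF^0$, with the uniform topology. For $r\in\{1,2,\dots,\infty,\omega\}$, let $\cF^r$ consist of those $F$ for which $DF_\theta>0$ and $\theta\mapsto F_\theta-\mathrm{id}$ lies in $C(X,C^r(\T))$, with the topology of that space. Here $C^\omega(\T)$ is the Banach space of real functions that are holomorphic and bounded on a fixed strip.
\end{defi}

We write $F^n_\theta$ for the fiber maps of $F^n$, and $F+t$ for the map with fibers $F_\theta+t$. The \emph{fibered rotation number} is
\[
\rho_\mu(F)=\lim_{n\to\infty}\frac1n\int F^n_\theta(0)\,d\mu(\theta).
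\]

\begin{defi}
$F$ is \emph{mode-locked} if there is $t>0$ with $\rho_\mu(F-t)=\rho_\mu(F+t)$ for all $\mu$.
\end{defi}

By Lemma \ref{dich} it suffices to check this for one $\mu$. By monotonicity, mode-locking is an open property. Define the group of \emph{Schwartzman functions}
\[
\cS=\{\varphi\in C(X,\R)\mid \varphi=\zeta\circ g-\zeta \bmod 1\text{ for some }\zeta\in C(X,\T)\}.
\]
It contains the integers and the continuous coboundaries. Our condition on the base is
\begin{equation}\tag{S}\label{S}
\Q\cS\ \text{ is dense in }\ C(X,\R).
\end{equation}

\begin{thm}\label{main}
\begin{enumerate}
\item Mode-locked maps are dense in $\cF^0$ if and only if \eqref{S} holds.
\item Let $r\in\{1,2,\dots,\infty,\omega\}$. Mode-locked maps are dense in $\cF^r$ if and only if \eqref{S} holds and $g$ has zero mean dimension.
\end{enumerate}
\end{thm}

In (2), the perturbations are trigonometric polynomials in the fiber, and the rotation number can be prescribed. Let $\cT_k$ be the space of real trigonometric polynomials of degree at most $k$.

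\begin{thm}\label{smooth}
Suppose that $g$ has zero mean dimension and that $F\in\cF^2$ is not mode-locked. For every norm on $\bigcup_k\cT_k$ and every $\varepsilon>0$ there is $\varepsilon_0>0$ with the following property. If $q\ge1$ is an integer, $q\varphi\in\cS$, and
\begin{equation}\label{between}
\rho_\mu(F-\varepsilon_0)<\int\varphi\,d\mu<\rho_\mu(F+\varepsilon_0)\quad\text{for all }\mu,
\end{equation}
then there is a continuous $p:X\to\cT_{2q}$ with $\sup\|p_\theta\|<\varepsilon$ such that $F+p$ is mode-locked and $\rho_\mu(F+p)=\int\varphi\,d\mu$ for all $\mu$.
\end{thm}

The linearization theorem of \cite{Z} extends to every minimal base.

\begin{thm}\label{lin}
If $F\in\cF^0$ is not mode-locked and $\varepsilon_0>0$, the functions $\varphi\in C(X,\R)$ satisfying \eqref{between} form a non-empty open set. For each of them there is $F'\in\cF^0$ with $|F'-F|\le\varepsilon_0$ and
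\[
F'_\theta(h_\theta(y))=h_{g\theta}(y+\varphi(\theta)),
\]
where $h_\theta$ is a continuous family of lifts of circle homeomorphisms.
\end{thm}

If $g$ is uniquely ergodic, $\varphi$ can be any constant strictly between $\rho(F-\varepsilon_0)$ and $\rho(F+\varepsilon_0)$. One cannot always keep $\rho(F')=\rho(F)$. Indeed $\rho(F-2\varepsilon_0)<\rho(F')<\rho(F+2\varepsilon_0)$, so the rotation number must move when $F$ is at the end of a plateau and $\varepsilon_0$ is small.

\begin{cor}
Let $g$ be strictly ergodic, let $G(g)=\{\int\varphi\,d\mu\mid\varphi\in\cS\}$, and let $r\in\{0,1,\dots,\infty,\omega\}$. Then mode-locked maps are open and dense in $\cF^r$. For generic $F\in\cF^r$, the values of $t\mapsto\rho(F+t)$ on its plateaus are exactly the elements of $\Q G(g)$.
\end{cor}

\begin{proof}
Uniquely ergodic systems have zero mean dimension \cite{LW}. They satisfy \eqref{S}, since sums of a rational constant and a coboundary are dense. By Proposition \ref{arcs}, every plateau value lies in the countable set $\Q G(g)$. The maps with a plateau at a given value in this set form an open set. It is dense for $r\ge2$ by Theorem \ref{smooth}, hence also for $r\le1$. Now apply Baire's theorem.
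\end{proof}

\subsection{Background and further perspective}
The group $G(g)$ is the range of the Schwartzman asymptotic cycle. It equals $\Z$ for the strictly ergodic diffeomorphisms of $S^3$ in \cite{FH}, so \cite{WZ} does not apply to them. Over such a base, locking at a rational of denominator $q$ requires $q$ attracting bands, to be created by a perturbation that is small however close the bands come to each other. This is the main difficulty in Theorem \ref{smooth}.

The two conditions in Theorem \ref{main} are independent. Furstenberg's minimal, non-uniquely ergodic skew products on $\T^2$ \cite{F} have zero mean dimension. They violate \eqref{S}, because all their invariant measures agree on $\cS$. In the other direction, start with a minimal system $X_0$ of positive mean dimension \cite{LW}. Given $\varphi$, the circle extension by $\varphi+c$ is minimal for all but countably many constants $c$, and has $\varphi+c$ as a Schwartzman function. Iterating along a dense sequence of functions, with $c\to0$, gives a minimal system on $X_0\times\T^{\mathbb N}$ satisfying \eqref{S}. Its mean dimension is positive, since the projection to $X_0$ has a continuous section. Over this base mode-locking is dense in $\cF^0$ but not in $\cF^1$.

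Our maps are only continuous in $\theta$, and we do not prove a version of Theorem \ref{lin} for $r\ge1$. Nor do we recover the results of \cite{WZ} on the Arnold family, where only translations are allowed.

\subsection{Idea of the proof}
As in \cite{ABD,Z}, the starting point is that small translations move the orbits of a non-locked map at linear speed. A maximum of pseudo-orbits, modelled on McShane's extension formula, turns this directly into Theorem \ref{lin}.

For Theorem \ref{smooth} we pass to a $q$-fold cover of the base and create $2q$ invariant graphs, one at a time. We keep the last gap between them \emph{neutral}: perturbations that are tiny compared with the distances between the graphs can move points across it in both directions. This allows the next graph to be added. A feedback rule then transfers the construction from the cover to $X$.

For the converse, positive mean dimension forces the middle of any trapping band to meet a repelling point too often.

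\smallskip
\noindent\textbf{Notation.} $\T=\R/\Z$. Points are \emph{$d$-separated} if their mutual distances in $\T$ are at least $d$. The constant $C$ may change from line to line.

\section{Preliminary}

\subsection{Basic properties of forced maps}
We use three standard facts. First, $\rho_\mu(F)$ is within $1/n$ of $\frac1n\int F^n_\theta(0)\,d\mu$. Second, a continuous function whose integrals all lie in $(-\delta,\delta)$ is within $\delta$ of a coboundary. Third, if $\rho_\mu(F)>\int\varphi\,d\mu$ for all $\mu$, then $F^n_\theta(y)-y-\sum_{i<n}\varphi(g^i\theta)\to+\infty$ uniformly, and symmetrically for the opposite inequality. The last two follow from the Krylov--Bogolyubov argument.

\begin{lemma}\label{dich}
Let $t>0$. Either $(F+t)^n_\theta-(F-t)^n_\theta\le2$ for all $\theta$ and $n\ge0$, or $\inf_\mu(\rho_\mu(F+t)-\rho_\mu(F-t))>0$.
\end{lemma}

\begin{proof}
If the difference exceeds $2$ somewhere, then $(F+t)^n_\theta\ge(F-t)^n_\theta+1$ on all of $\R$, for $\theta$ in an open set. Orbits visit this set with bounded gaps, and each of a family of visits at least $n$ steps apart increases the separation by $1$.
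\end{proof}

Suppose $q\varphi=\zeta\circ g-\zeta\bmod1$. Put
\[
\tX=\{(\theta,a)\in X\times\R\mid qa=\zeta(\theta)\bmod1\},\qquad \tg(\theta,a)=(g\theta,a+\varphi(\theta)).
\]
We call $a$ a \emph{label} over $\theta$. A \emph{multigraph} is a continuous $\sigma:\tX\to\R$ with $\sigma(\theta,a+1)=\sigma(\theta,a)+1$.

\begin{lemma}\label{crit}
If two multigraphs satisfy $F_\theta(\sigma)>\sigma\circ\tg$ and $F_\theta(\sigma')<\sigma'\circ\tg$, then $F$ is mode-locked and $\rho_\mu(F)=\int\varphi\,d\mu$ for all $\mu$.
\end{lemma}

\begin{proof}
Both inequalities persist for $F+t$ with $|t|$ small. Since $\sigma-a$ and $\sigma'-a$ are bounded, they bound $\rho_\mu(F+t)$ from below and from above by $\int\varphi\,d\mu$.
\end{proof}

The following converse is due to Bjerkl\"ov and J\"ager \cite{BJ} for irrational rotations. We prove it in the Appendix.

\begin{prop}\label{arcs}
If $F$ is mode-locked, there are $q,\zeta,\varphi$ as above and multigraphs $\sigma^-<\sigma^+<\sigma^-+1$ such that the arcs $I=[\sigma^-,\sigma^+]$ satisfy $F_\theta(I(\theta,a))\subset I(\tg(\theta,a))$. In particular $\rho_\mu(F)=\int\varphi\,d\mu$ for all $\mu$.
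\end{prop}

\subsection{Envelopes of pseudo-orbits}
In this subsection the base is any homeomorphism $g$ of a compact space $Z$. Let $G^-\le G^+$ be homeomorphisms of $Z\times\R$ over $g$, increasing in the fibers and not necessarily periodic. The pair \emph{drifts}, with constants $(n,L)$, if
\[
|G^\pm_\theta(u)-u|\le L\quad\text{and}\quad\pm\big((G^\pm)^n_\theta(u)-u\big)\ge1\quad\text{for all }\theta,u.
\]
A \emph{pseudo-orbit} over $\theta$ is a sequence with $G^-_{g^i\theta}(u_i)\le u_{i+1}\le G^+_{g^i\theta}(u_i)$. Maxima and minima of pseudo-orbits are pseudo-orbits.

\begin{lemma}\label{env}
Suppose the pair drifts, and let $M>0$. There are $N,C,c>0$, depending only on $M,n,L$, such that the following hold.
\begin{enumerate}
\item Any two points of $[-M,M]$ over $\theta$ and $g^\ell\theta$, $\ell\ge N$, are joined by a pseudo-orbit with $u_i\ge c\min(i,\ell-i)-C$, and by one with $-u_i\ge c\min(i,\ell-i)-C$.
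\item For each continuous $\tau:Z\to[-M,M]$ there is a continuous $E\tau:Z\to[-C,C]$ whose values along every orbit form a pseudo-orbit. Moreover $E\tau(\theta)=\tau(\theta)$ whenever $(\tau(g^i\theta))_{|i|\le N}$ is a pseudo-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the minimum of the forward $G^+$-orbit of the first point and the backward $G^-$-orbit of the second. The other case is symmetric. For (2), set
\begin{equation}\label{E}
E\tau(\theta)=\max_{j\ge0}\ \max\big\{(G^-)^j_{g^{-j}\theta}(\tau(g^{-j}\theta)),\ (G^+)^{-j}_{g^j\theta}(\tau(g^j\theta))\big\}.
\end{equation}
For $N$ large, the terms with $j>N$ are below $-M$, so the maximum is over finitely many terms. Along an orbit, $E\tau$ is the maximum of the pseudo-orbits that pass through one value of $\tau$, following $G^+$ before it and $G^-$ after it. If $\tau$ is a pseudo-orbit for $|i|\le N$, no term exceeds $\tau(\theta)$.
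\end{proof}

\section{Towers and labels}

By Lindenstrauss \cite[Theorem 6.2]{L}, an infinite minimal system of zero mean dimension has the \emph{small boundary property}: its topology has a basis of open sets whose boundaries are null for every invariant measure. The next lemma is a standard consequence; compare \cite{KS}, and \cite{AB} for the use of such towers to perturb cocycles.

\begin{lemma}\label{tower}
Assume the small boundary property. Given $n\ge1$, $\delta>0$ and an open cover of $X$, there is a finite disjoint union $K$ of closed sets, each inside a member of the cover, such that $K,gK,\dots,g^{n-1}K$ are disjoint and their union has measure greater than $1-\delta$ for every $\mu$.
\end{lemma}

\begin{proof}
Take the first return towers over an open set with null boundary and return times greater than $2n/\delta$. Cut them into towers of height $n$, discard the remainders, and subdivide the bases into small sets with null boundaries. The interiors form open towers of total measure greater than $1-\delta$ for every $\mu$. By compactness of the set of invariant measures, this remains true for large enough closed subsets of the bases.
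\end{proof}

The following lemma needs no assumption on dimension. Its function $b$ is a variant of the marker function in \cite{L}.

\begin{lemma}\label{label}
Let $q,\zeta,\varphi$ be as above and $N\ge1$. There are a closed set $B\subset X$ and continuous functions $b:X\to\R$, $\chi:\tX\to[0,1]$ such that:
\begin{enumerate}
\item every orbit segment of length $N$ meets $B$ at most $7$ times;
\item $\sum_a\chi(\theta,a)=1$, and each $\theta\notin B$ has a label with $\chi(\theta,a)=\chi(\tg(\theta,a))=1$;
\item $\chi$ is supported in $\{|a-b(\theta)|\le2\}$, and $|b\circ g|\le|b|+\max|\varphi|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w:X\to[0,1]$ be continuous and equal to $1$ on a non-empty open set, with support whose return times exceed $N$. Put $\lambda=1/(4qN)$. By minimality, the recursion
\[
b(g\theta)=(1-w(g\theta))(b(\theta)+\varphi(\theta)-\lambda)
\]
defines a continuous function. The function $\xi=a-b(\theta)$ satisfies $\xi\circ\tg=\xi+\lambda$ unless $g\theta\in\operatorname{supp}w$. Let $\chi=\chi_0(\xi)$, where $\chi_0$ vanishes outside $(0,1/q+\lambda)$, equals $1$ on $[\lambda,1/q]$, and is affine in between. Let $B$ be the union of $g^{-1}(\operatorname{supp}w)$ and the set of $\theta$ having a label with $|\xi|\le\lambda$. Then (2) and (3) hold. A segment of length $N$ meets the first set at most once, and the second at most three times on each side of that visit.
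\end{proof}

\section{Perturbation lemmata}\label{pert}

In this section the base $(Z,g)$ is infinite, minimal and has the small boundary property, and $F\in\cF^2$ is not mode-locked. We fix a translation invariant norm on trigonometric polynomials that dominates the $C^2$ norm, and take the supremum over $\theta$ for families. All perturbations are small enough to keep fiber derivatives above $\frac12\min DF$.

\subsection{Frames and neutral gaps}
A \emph{$k$-frame} $(G;\gamma_1,\dots,\gamma_k)$ is a forced map with $G-F\in C(Z,\cT_k)$, together with continuous functions $\gamma_1<\dots<\gamma_k<\gamma_1+1$ on $Z$ satisfying $G_\theta(\gamma_j(\theta))=\gamma_j(g\theta)$. Its $j$-th \emph{gap} is $J_j=(\gamma_j,\gamma_1+1)$, which we identify with $\R$ by the coordinate $\log\frac{y-\gamma_j}{\gamma_1+1-y}$. We put $J_0=\R$, with coordinate $y$. Set
\begin{equation}\label{W}
W_j(y)=\prod_{i\le j}\sin\pi(y-\gamma_i),\qquad W_j^x(y)=W_j(y)\cos^j\pi(y-x).
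\end{equation}
Thus $W_0=1$, and for $j\ge1$ the function $W_j$ is positive on $J_j$ with simple zeros at both ends. The polynomial $W_j^x\in\cT_j$ vanishes at $\gamma_1,\dots,\gamma_j$, agrees with $W_j$ at $x$, and has norm at most a constant $w_j$ depending only on $j$.

\begin{defi}
The gap $J_j$ is \emph{$\eta$-neutral} if the pair $G\pm\eta W_j$ drifts in the coordinate of $J_j$.
\end{defi}

We record three observations about $d$-separated frames. In them $C$ depends only on $k$ and $d$.

\smallskip
(I) Values and first derivatives at $k$ points that are $d$-separated can be prescribed by an element of $\cT_k$. It depends continuously on the points and linearly on the data, and its norm is at most $C$ times the size of the data.

\smallskip
(II) If $p$ vanishes at $\gamma_1,\dots,\gamma_j$, then $|p|\le C\|p\|W_j$ on $J_j$. Hence adding $p$ to $G$ turns $\eta$-neutrality of $J_j$ into $(\eta+C\|p\|)$-neutrality.

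\smallskip
(III) Let $k\ge1$ and let $J_k$ be $\eta$-neutral, with coordinate $u$. Choose $p$ vanishing on the graphs, with derivative $2\pi\eta$ at both ends of $J_k$ and $\|p\|\le C\eta$. Put $G^\sharp=G+p$ and $G^\flat=G-p$. We have $p\ge\eta W_k$ near the lower end and $p\le-\eta W_k$ near the upper end. So there is $M$ with two properties. Forward $G^\sharp$-orbits and backward $G^\flat$-orbits starting at $u\in[0,1]$ stay in $[-M,M]$. Forward $G^\flat$-orbits and backward $G^\sharp$-orbits starting at $\pm u\ge M$ tend to $\pm\infty$.

\subsection{Cancellation of the derivatives}
Fix $k\ge0$ and $d,\varepsilon>0$. Throughout this subsection, $(G;\gamma_1,\dots,\gamma_k)$ is a $d$-separated frame in which $J_k$ is $\eta$-neutral, and so is $J_0$ if $k=1$. We assume $\eta w_k<\varepsilon/4$. If $k\ge2$, we also take $\eta$ small in terms of $k,d,\varepsilon$ and the bounds on $DF$.

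Let $\gamma^0$ be the graph in $J_k$ given by $E0$ for the pair $G\pm\eta W_k$. A \emph{configuration} is a tuple $y_1<\dots<y_{k+1}<y_1+1$ over a base point. If $k\ge2$, we always require $y_j=\gamma_j$ for $j\le k$. The \emph{standard} configuration is $(\gamma_1,\dots,\gamma_k,\gamma^0)$.

A \emph{path} over $\theta$ is a finite sequence of steps $G_{g^i\theta}+p_i$, with $p_i\in\cT_{k+1}$ and $\|p_i\|<\varepsilon$, together with the orbit of a configuration. A \emph{loop} is a path that starts and ends at standard configurations. A step is a \emph{push} if $y_j=\gamma_j$ for $j\le k$ and $p_i=sW_k^{y_{k+1}}$ with $|s|\le\eta$. Every pseudo-orbit of $G\pm\eta W_k$ is realised by pushes. The \emph{cost} $(c_1,c_2)$ of a path consists of the logarithms of the derivatives of the composed map at $y_1$ and at $y_{k+1}$. For $k=0$ it is a single number.

Paths and loops persist over nearby base points: keep the differences from the standard configuration fixed, and correct $p_i$ by (I), or correct $s$ in the case of a push. Also by (I),
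\begin{equation}\label{adjust}
\text{the cost of a step can be changed by any vector of length at most $\kappa$,}
\end{equation}
without changing the orbit. Here $\kappa>0$ is uniform as long as the separation of the configuration and $\varepsilon-\|p_i\|$ are bounded below.

\begin{lemma}\label{loops}
There is $T$ such that, for all large $n$ and all $\theta$, some loop of length $n$ over $\theta$ has zero cost and consists of pushes after time $T$.
\end{lemma}

\begin{proof}
Suppose first that $k=0$. By drift, for large $\ell$ there is $|t|\le\eta$ with $(G+t)^\ell_\theta(0)=0$. This map preserves $[0,1]$, so its derivative is $1$ at some point of that interval. Join both ends of the orbit of this point to $\gamma^0$ by Lemma \ref{env}(1). We get loops of pushes, of every large length and over every base point, with uniformly bounded cost. Cancel the cost by \eqref{adjust}. From now on $k\ge1$.

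\smallskip
\emph{Step 1: joining at bounded cost.} Any two configurations in a given compact set, over $\theta$ and $g^\ell\theta$ with $\ell$ large, are joined by a path whose cost is bounded independently of $\ell$.

Indeed, if $k=1$ we spend a bounded time at each end joining $y_1$ to $\gamma_1$ by translations. Then we use pushes along the first pseudo-orbit of Lemma \ref{env}(1). The lengths of the intervals $[y_{k+1},\gamma_1+1]$ have bounded sum, so the composed map has bounded distortion on the initial one. The initial and final lengths are bounded below, so the cost is bounded. Between standard configurations this path consists of pushes only.

\smallskip
\emph{Step 2: all directions occur.} Let $\mathcal C$ be the convex cone of those $\xi\in\R^2$ for which $\xi_1c_1+\xi_2c_2$ is bounded above on loops. By Step 1, it is then bounded above on all paths with ends in a given compact set. We claim that $\mathcal C=\{0\}$.

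Let $k\ge2$ and $\xi\in\mathcal C$. Take loops of length $\ell$ along the second pseudo-orbit of Lemma \ref{env}(1). Bounded distortion on $[\gamma_k,y_{k+1}]$ shows that $c_2$ is bounded. Neutrality implies that $\gamma_1+1$ is attracting for $G+\eta W_k$ and repelling for $G-\eta W_k$. Hence $|c_1|\le C_0\eta\ell+C$, where $C_0$ depends only on $k$ and $\min DF$.

At all but boundedly many steps, $y_{k+1}$ is within $d/2$ of $\gamma_k$. At these steps add a multiple of $P(y)\sin^2\pi(y-y_{k+1})$, where $P$ is given by (I), vanishes on the graphs and has $P'(\gamma_1)=1$. This leaves the orbit and $c_2$ unchanged. It changes $c_1$ in either direction by an amount per step that is bounded below independently of $\eta$. As $\eta$ is small, $c_1$ is unbounded in both directions while $c_2$ stays bounded. Thus $\xi_1=0$.

Next, by (III) and the mean value theorem, $G^\sharp$ has arbitrarily long orbits in $[-M,M]$ with $c_2\le C$, and $G^\flat$ has such orbits with $c_2\ge-C$. By \eqref{adjust}, $c_2$ is unbounded in both directions. Thus $\xi_2=0$.

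Now let $k=1$. Replacing $(y_1,y_2)$ by $(y_2,y_1+1)$ exchanges $c_1$ and $c_2$, so $\mathcal C$ is symmetric in the two coordinates. Applying \eqref{adjust} along the standard configuration shows that $\mathcal C$ contains no line. So if $\mathcal C\ne\{0\}$, it contains exactly one of $\pm(1,1)$.

Suppose that $c_1+c_2$ is bounded below, and hence unbounded above. Take a loop for which it is very large, and the exchanged path. Both persist over an open set, which orbits visit with bounded gaps. Concatenating them by Step 1 gives, over every base point, a loop of bounded length with $c_1,c_2\ge1$. Concatenate such loops indefinitely. The norms $\|p_i\|$ stay uniformly below $\varepsilon$, and both $y_1$ and $y_2$ are uniformly repelling. Hence each of $(y_1,y_2)$ and $(y_2,y_1+1)$ contains an interval whose forward images stay uniformly away from the ends. At any given time, the mean value theorem gives a point in each interval with derivative at most $C$. These two points define arbitrarily long paths in a compact set of configurations with $c_1+c_2\le C$. By \eqref{adjust}, $c_1+c_2$ is unbounded below, a contradiction. If instead $c_1+c_2$ is bounded above, use loops with $c_1,c_2\le-1$ and backward images.

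\smallskip
\emph{Step 3: exact cancellation.} By Step 2 and compactness of the unit circle, finitely many loops suffice to make $\langle\xi,c\rangle$ larger than any given constant for every unit vector $\xi$. By persistence, minimality and Step 1, over every $\theta$ and for every unit $\xi$ there is then a loop of bounded length with $\langle\xi,c\rangle\ge1$. Let $A\ge1$ bound the norms of the costs of these loops.

Follow the standard configuration by pushes for $m$ steps. As long as the accumulated cost $v$ has $|v|>A^2$, append a loop with $\xi=-v/|v|$. Since
\[
|v+c|^2\le|v|^2-2|v|+A^2\le|v|^2-A^2,
\]
this stops by a time $T$ depending on $m$ but not on $\theta$. Continue to time $n$ by Step 1. The total cost is bounded independently of $m$ and $n$. For $m$ large it can be cancelled in the first $m$ steps by \eqref{adjust}.
\end{proof}

\begin{lemma}\label{zero}
There is a $(k+1)$-frame $(G';\gamma'_1,\dots,\gamma'_{k+1})$ with $\|G'-G\|<2\varepsilon$, in which $J_k$ is $4\eta$-neutral and $\log DG'(\gamma'_1)$, $\log DG'(\gamma'_{k+1})$ are coboundaries. If $k\ge2$, then $\gamma'_j=\gamma_j$ for $j\le k$.
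\end{lemma}

\begin{proof}
Fix a large $n$, and let $\delta>0$. By Lemmas \ref{tower} and \ref{loops} and persistence, there is a closed tower of height $n$ and measure greater than $1-\delta$ for every $\mu$, whose base carries a continuous family of loops of length $n$. Their costs have norm less than $\delta$, and their steps after time $T$ are pushes with $|s|\le2\eta$.

Extend the perturbations on the first $T$ levels continuously, with norm below $\varepsilon$ and support in the first $T$ levels of a slightly larger open tower of height $n$. If $k\ge2$, keep them zero on the graphs, using (I).

If $k=1$, the image of $\gamma_1$ after these levels may differ from $\gamma_1$ by a bounded amount. On the following levels, add the translation in $[-\eta,\eta]$ that takes this image closest to $\gamma_1$. As $J_0$ is $\eta$-neutral, it rejoins $\gamma_1$ within a number of steps independent of $n$ and $\delta$. These translations are continuous, and they vanish on the closed tower and near the boundary of the open one.

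In all cases we obtain a frame $(\bar G;\gamma'_1,\dots,\gamma'_k)$, with perturbation in $\cT_{k+1}$, that differs from the original only on the first $T'$ levels of the open tower. Here $T'$ is independent of $n$ and $\delta$. Each step moves the coordinate of $J_k$ by a bounded amount. So if $n$ was fixed large enough, the pair $\bar G\pm\eta W_k$ of the new frame drifts, with constants independent of $\delta$.

On the closed tower let $\tau$ be the coordinate of $y_{k+1}$, and extend it continuously with a bound independent of $\delta$. Let $\gamma'_{k+1}$ be given by $E\tau$ for the pair $\bar G\pm2\eta W_k$. It is invariant under
\[
G'=\bar G+s(\theta)W_k^{\gamma'_{k+1}}
\]
for a unique continuous $s$, and $|s|\le2\eta$. The gap $J_k$ is $3\eta$-neutral for $G'$, and the separation of the $k+1$ graphs is bounded below independently of $\delta$.

By Lemma \ref{env}(2), this frame agrees with the loops outside a set of measure $O(\delta)$ for every $\mu$. Hence all integrals of $\log DG'(\gamma'_1)$ and $\log DG'(\gamma'_{k+1})$ are $O(\delta)$, and both functions are within $O(\delta)$ of coboundaries. By (I), a correction of norm $O(\delta)$ that vanishes on the graphs makes them coboundaries. Take $\delta$ small and use (II).
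\end{proof}

\subsection{Crossing the new gap}
In the next lemma it is essential that $d'$ does not depend on $\eta'$.

\begin{lemma}\label{cross}
Let $(G;\gamma_1,\dots,\gamma_k,\gamma)$ be a frame whose first $k$ graphs are $d$-separated. Suppose that $J_k$ is $\eta$-neutral, with $\eta$ small in terms of $k,d$ and $\min DF$, and that $\log DG(\gamma_1)$, $\log DG(\gamma)$ are coboundaries. If $k=0$, read $\gamma_1=\gamma$ and suppose $\|G-F\|\le\eta$. Then there is $d'>0$ such that, for every small $\eta'>0$, there is a $d'$-separated $(k+1)$-frame $G'$ with the same first $k$ graphs, with $\|G'-G\|\le C(k,d)\eta$, and with $J_{k+1}$ being $\eta'$-neutral.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the coordinates of $J_k$ and $J_{k+1}$, and put $\Phi^\pm=G\pm\eta'W_{k+1}$. For $\Phi^+$, the lower end of $J_{k+1}$ is uniformly repelling and the upper end is uniformly attracting. So there is $n$ with $(\Phi^+)^n(v)\ge v+1$ for all large $|v|$. By monotonicity there is $R$ such that, for all $\ell\ge0$,
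\begin{equation}\label{wait}
(\Phi^+)^\ell(v)\ge\begin{cases}\min(v+\ell/n-R,\,-R)&\text{for all }v,\\ v+\ell/n-R&\text{for }v\ge R,\end{cases}
\end{equation}
and symmetrically for $\Phi^-$.

A \emph{detour} is a finite orbit $(x_i)$ in $J_k$, starting and ending on $\gamma$, of maps $G+p_i$ such that $p_i\in\cT_{k+1}$ vanishes on the first $k$ graphs and $\|p_i\|\le C(k,d)\eta$. Along a detour we define $v$ and $\Phi^\pm$ with $x_i$ in place of $\gamma$ and $G+p_i$ in place of $G$.

\smallskip
\emph{Claim.} Over each point of some open set there is a detour along which $\Phi^+$ carries $-2R$ above $2R$. The same holds with $\Phi^-$ carrying $2R$ below $-2R$. If $k\ge1$, then $|u(x_i)|$ is bounded independently of $\eta'$ and $R$.

\smallskip
Let $k\ge1$, and apply (III) to the first $k$ graphs. In a given fiber, the points whose $G^\flat$-orbits tend to $u=+\infty$ form an open half-line, and so do those whose orbits tend to $-\infty$. The infimum $x$ of the first set belongs to neither, so its orbit stays in $[-M,M]$. Relative to this orbit, every point above $x$ has $v\to+\infty$, and adding $\eta'W_{k+1}$ only increases $v$. Take a long piece of the orbit of $x$ and join its ends to $\gamma$ by a bounded number of pushes. This is the first detour. Backward orbits of $G^\sharp$ give the second in the same way.

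Let $k=0$. Take $s>0$ small and $0<t\le\min(\eta,\frac12\eta'\sin\pi s)$. Since $F$ is not mode-locked, there are orbits $x_i$ of $F-t$ and $z_i$ of $F+t$ that start together and separate by more than $1$. This persists over nearby base points. Let $i_2$ be the first time with $z_i-x_i\ge1-s$, and $i_1$ the last earlier time with $z_i-x_i\le s$. Along $(x_i)$ we have $\Phi^+\ge F+t$ on $[x_i+s,x_i+1-s]$. So the $\Phi^+$-orbit of $x_{i_1}+s$ reaches or passes $x_i+1-s$ at some time $i\le i_2$.

After an integer translation, join the start of this piece of orbit to $\gamma$, and its end to some $\gamma+m$ with $m\in\Z$, in a number of pushes independent of $s$. For small $s$, the resulting orbit carries $-2R$ above $R$. Now follow $\gamma+m$ until $v$ is very large, as \eqref{wait} allows, and then return to $\gamma$ by pushes. The second detour is symmetric. This proves the claim.

\smallskip
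Choose the two detours over distinct orbits, and thicken them to thin towers. Extend the $p_i$ to a continuous perturbation $p$ that is supported in these towers, vanishes on the first $k$ graphs, and has norm at most $C\eta$. Extend the values $u(x_i)$ to a continuous $\tau$ that equals $u(\gamma)$ outside the towers, keeping their common bound. By (II), detours are pseudo-orbits of $G\pm C\eta W_k$. Let $\gamma'$ be given by $E\tau$ for this pair, and let $G'=G+p+s(\theta)W_k^{\gamma'}$ preserve it. Then $\|G'-G\|\le C\eta$. The separation is bounded below independently of $\eta'$, and for $k=0$ there is nothing to separate.

Along any orbit, the new frame differs from the old one only in windows of bounded length around the visits to the towers. Each window moves $v$ by at most some $L$. Both bounds are independent of how thin the towers are. We make them so thin that consecutive windows are at least $n(R+L+1)$ steps apart. Over the two chosen orbits, the frame then follows the detours exactly. By \eqref{wait} and continuity, the windows starting in a certain open set carry $-R$ above $R$ under $\Phi^+$. By minimality, these special windows occur with bounded gaps.

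Let $v_j$ be the value of a $\Phi^+$-orbit of the new frame at the start of the $j$-th window. By \eqref{wait}:
\begin{itemize}
\item $v_{j+1}\ge\min(v_j+1,-R)$ always;
\item $v_{j+1}\ge R+L$ if the window is special and $v_j\ge-R$;
\item $v_{j+1}\ge v_j+1$ if $v_j\ge R+L$.
\end{itemize}
Hence $v_j\ge v_0+j-C'$, with $C'$ independent of the orbit. The same argument applies to $\Phi^-$, so the pair drifts.
\end{proof}

\subsection{Iteration}

\begin{prop}\label{frames}
For every small $\varepsilon>0$ there is $\varepsilon_0>0$, depending only on $\varepsilon$, the norm and $\min DF$, with the following property. If $F\pm\varepsilon_0$ drifts, then for every $Q\ge2$ there is a $Q$-frame with $\|G-F\|<\varepsilon$ in which $J_j$ is $\eta_j$-neutral for $0\le j<Q$, where $\eta_j=2^{-j-1}\varepsilon/w_j$.
\end{prop}

\begin{proof}
Apply Lemmas \ref{zero} and \ref{cross} to the $0$-frame $F$, and then to the resulting $1$-frame. The constants for $k\le1$ involve no separation. We get $d_2>0$ and $d_2$-separated $2$-frames with $\|G-F\|\le C\varepsilon_0$, in which $J_0$ and $J_1$ are $C\varepsilon_0$-neutral and $J_2$ is $\eta$-neutral with $\eta$ as small as we wish. Here $C$ depends only on the norm. Choose $\varepsilon_0$ with $C\varepsilon_0<\min(\varepsilon,\eta_0,\eta_1)$.

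Suppose that $k\ge2$ and that we have $d_k$-separated $k$-frames in which $J_k$ is $\eta$-neutral, for arbitrarily small $\eta$. Since $d_k$ is fixed first, the two lemmas give the same statement for $k+1$ by an arbitrarily small perturbation that vanishes on the first $k$ graphs. By (II), the neutrality constants of $J_0,\dots,J_k$ grow by arbitrarily small amounts. We stop at $k=Q$.
\end{proof}

\section{Proof of the main results}

Given $\varphi$, consider the base $(\theta,a)\mapsto(g\theta,a+\varphi(\theta))$ on $X\times\T$ and the forced map
\[
\hat F_{\theta,a}(y)=F_\theta(y+a)-a-\varphi(\theta).
\]
Condition \eqref{between} implies that $\hat F\pm\varepsilon_0$ drifts.

\begin{proof}[Proof of Theorem \ref{lin}]
By Lemma \ref{dich}, the function $\frac1{2n}\big((F+\varepsilon_0)^n_\theta(0)+(F-\varepsilon_0)^n_\theta(0)\big)$ satisfies \eqref{between} for large $n$. The condition is open because $\rho_\mu$ is continuous in $\mu$.

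Given such a $\varphi$, put $h_\theta(a)=a+E0(\theta,a)$, using the pair $\hat F\pm\varepsilon_0$. By \eqref{E}, $h_\theta$ is the maximum of finitely many lifts of circle homeomorphisms, so it is one itself. The pseudo-orbit property reads
\[
|h_{g\theta}(a+\varphi(\theta))-F_\theta(h_\theta(a))|\le\varepsilon_0.
\]
Take $F'_\theta(y)=h_{g\theta}(h_\theta^{-1}(y)+\varphi(\theta))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
We may enlarge the norm to one as in Section \ref{pert}, and assume that $\varepsilon$ is small. Take $\varepsilon_0$ from Proposition \ref{frames} and put $Q=2q$. The $q$-fold cover $\tX/\Z\subset X\times\T$ has the small boundary property. It is a finite disjoint union of minimal sets, namely the deck translates of any one of them. Each projects onto $X$, so by Lemma \ref{dich} the map $\hat F$ is mode-locked over none of them. Apply Proposition \ref{frames} to each, and undo the translation by $a$. We obtain maps $G_{\theta,a}$ within $\varepsilon$ of $F_\theta$ and invariant multigraphs $\gamma_1,\dots,\gamma_Q$ with $\eta_j$-neutral gaps. It remains to remove the dependence of the maps on $a$.

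A \emph{state} over $\theta$ is a family $y_j(a)$, indexed by $j\in\Z$ and the labels over $\theta$, strictly increasing in $j$, with
\[
y_{j+Q}(a)=y_j(a)+1,\qquad y_j(a+1/q)=y_{j+2}(a).
\]
It is determined by $y_1(a),\dots,y_Q(a)$ for any one label. A map $F_\theta+p$ sends it to the state over $g\theta$ given by $y'_j(a+\varphi(\theta))=(F_\theta+p)(y_j(a))$. The state is \emph{$a$-standard} if $y_j(a)=\gamma_j(\theta,a)$ for $1\le j\le Q$. The states that are standard for some label form a compact set $\cK_0$.

For a label $a$ and a state $y$ define
\[
P_{\theta,a}(y)=G_{\theta,a}-F_\theta+\sum_{j=0}^{Q-1}s_jW_j^{y_{j+1}(a)},
\]
where $W_j$ is formed as in \eqref{W} from the points $y_1(a),\dots,y_j(a)$. The numbers $s_j\in[-\eta_j,\eta_j]$ are chosen in turn, so that the image of $y_{j+1}(a)$ is as close as possible to $\gamma_{j+1}(\tg(\theta,a))$. Later terms do not affect this image. Thus $P_{\theta,a}(y)\in\cT_Q$ is continuous in all variables and has norm less than $2\varepsilon$.

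Call the use of this rule along a $\tg$-orbit a \emph{run}. Once the first $j$ points are on their graphs, they stay there and $s_0=\dots=s_{j-1}=0$. The next point then follows $G\pm\eta_jW_j$ until it lands on $\gamma_{j+1}$. By neutrality and induction on $j$, a run makes every state standard for its label and keeps it so. The time needed is uniform on compact sets of states.

Let $\cK_{i+1}$ be the closure of the set of states obtained from $\cK_i$ by a run of any length, possibly zero, followed by at most one step with $\|p\|\le2\varepsilon$. These sets are compact. Let $T\ge1$ be a time within which runs make all states of $\cK_8$ standard. Apply Lemma \ref{label} with $N=8(T+1)$, and let states evolve by the rule
\[
P_\theta(y)=\sum_a\chi(\theta,a)P_{\theta,a}(y).
\]
Any $N$ consecutive steps consist of at most seven visits to $B$ and at most eight runs, one of which has length at least $T$. So a trajectory starting in $\cK_0$ returns to $\cK_0$ within $N$ steps without leaving $\cK_8$, and hence stays in $\cK_8$ forever. Two such trajectories over the same orbit agree after any $N$ common steps, since the long run gives them the same standard state.

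Let $y(\theta)$ be the state reached in $N$ steps from a standard state over $g^{-N}\theta$. It does not depend on which standard state is used, so it is continuous in $\theta$. By the previous paragraph it is invariant under $F+p$, where $p_\theta=P_\theta(y(\theta))$. Finally, use (I) to add a small polynomial that is positive at the $y_j$ with $j$ even and negative at those with $j$ odd. Parity does not depend on the label, so a partition of unity makes this choice continuous on $X$. Lemma \ref{crit} now applies to $y_2$ and $y_1$. The total perturbation has norm less than $3\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Sufficiency.} Assume \eqref{S}, and let $F$ not be mode-locked. For every $\varepsilon_0>0$, Theorem \ref{lin} provides a $\varphi\in\Q\cS$ satisfying \eqref{between}. For $r=0$, conjugate the map
\[
y\mapsto y+\varphi(\theta)+\delta\sin2\pi(qy-\zeta(\theta))
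\]
by the family $h$ of Theorem \ref{lin}. For small $\delta>0$ the result is within $2\varepsilon_0$ of $F$. It is mode-locked by Lemma \ref{crit}, applied to $h_\theta(a\pm\frac1{4q})$. For $r\ge2$ and zero mean dimension, use Theorem \ref{smooth}. The case $r=1$ follows because $\cF^2$ is dense in $\cF^1$.

\smallskip
\emph{Necessity of \eqref{S}.} Let $\psi\in C(X,\R)$, and suppose that a mode-locked map lies within $\varepsilon$ of $y\mapsto y+\psi(\theta)$. Proposition \ref{arcs} gives $\varphi\in\Q\cS$ with $|\int(\psi-\varphi)\,d\mu|\le\varepsilon$ for all $\mu$. So $\psi$ is within $2\varepsilon$ of the sum of $\varphi$ and a coboundary, which lies in $\Q\cS$.

\smallskip
\emph{Necessity of zero mean dimension.} Suppose that the mean dimension is positive. Every $\cF^r$, $r\ge1$, is dense in $\cF^1$, so it suffices to find a non-empty open subset of $\cF^1$ without mode-locked maps.

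For a finite open cover $\cV$, let $\operatorname{ord}(\cV,\theta)$ be the number of members containing $\theta$, minus one. Let $\mathcal D(\cV)$ be the least maximal order of a refinement of $\cV$. We will use the inequality
\begin{equation}\label{order}
\mathcal D\Big(\bigvee_i\cV_i\Big)\le\max_\theta\sum_i\operatorname{ord}(\cV_i,\theta).
\end{equation}
To see it, map $X$ into a product of simplices by subordinate partitions of unity. The image lies in the skeleton whose dimension is the right side, and a fine cover of this skeleton pulls back to a refinement of the join.

Write $\cU^n=\bigvee_{0\le i<n}g^{-i}\cU$. Positive mean dimension means \cite{LW} that, for some $\cU$,
\[
c=\lim_n\mathcal D(\cU^n)/n=\inf_n\mathcal D(\cU^n)/n>0.
\]

\emph{Step 1: the map.} Fix $N$ with $D=\mathcal D(\cU^N)\le1.01\,cN$. By barycentric subdivision of a nerve, as in Ostrand's theorem, $\cU^N$ has a refinement made of $D+1$ families of pairwise disjoint open sets. Divide the families into two groups as evenly as possible, and let $O_+,O_-$ be their unions. Choose a continuous $f:X\to[-1,1]$ with $f=1$ off $O_-$ and $f=-1$ off $O_+$.

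Apply Lemma \ref{label} with $q=N$, $\zeta=0$, $\varphi=1/N$ and a large length $N_1$. Call its exceptional set $B_1$, and put $\alpha(\theta)=\sum_{a\in\Z}\chi(\theta,a)$. Along an orbit segment avoiding $B_1$, the function $\alpha$ equals $1$ at every $N$-th step and $0$ otherwise. Let $H_s$ be the flow of the vector field $\frac1{2\pi}\sin2\pi y$. It consists of M\"obius maps, and
\[
|\log DH_s|\le s,\quad |H_s-\mathrm{id}|\le\tfrac s2\quad(0\le s\le1),\qquad \log DH_1\ge\tfrac12\ \text{ on }[-\tfrac1{10},\tfrac1{10}].
\]
Define
\[
F_\theta(y)=H_{\alpha(\theta)}\big(y+4\alpha(\theta)f(\theta)\big).
\]

Suppose that $F'$ is mode-locked and $\varepsilon$-close to $F$ in $\cF^1$. Take its arcs $I(\theta,a)$ from Proposition \ref{arcs}, with midpoints $m(\theta,a)$. Apply Lemma \ref{label} to their labels with a large length $N_2$, obtaining $B_2$ and $\chi_2$. Put
\[
Y(\theta)=\sum_a\chi_2(\theta,a)m(\theta,a),\qquad\psi=\max(-3,\min(3,Y))+4f.
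\]
By Lemma \ref{label}(3), $|Y\circ g|\le|Y|+C$ with $C$ independent of $N_2$.

On an orbit segment of length $n$, call a time \emph{active} if $\alpha>0$. Let $n_1$ count the times with $\alpha=1$, $|\psi|<\frac1{10}$ and $|Y|\le3$. Let $n_2$ count those with $\alpha=1$, $|\psi|<\frac1{10}$ and $|Y|>3$. Let $n_3$ count the other active times. We write $o$ for a term that can be made an arbitrarily small multiple of $n/N$ by choosing, in this order, $N_1$ large, $\varepsilon$ small, $N_2$ large and $n$ large. Only the last two choices depend on $F'$. Clearly
\begin{equation}\label{c0}
n_1+n_2+n_3\le n/N+o.
\end{equation}

\emph{Step 2: two estimates on every segment.} Let $j<j'$ be consecutive active times with no visit to $B_2$ in $[j,j')$. Subscripts denote values along the orbit. The $F'$-orbit of $Y_j$ stays in the arcs, so
\[
|Y_{j'}-Y_j-4\alpha_jf_j|\le1+\varepsilon(j'-j).
\]
Up to the error $\varepsilon(j'-j)$, the quantity $\max(|Y|,2)$ therefore does not increase after a time of the first kind, drops by at least $1$ after one of the second kind, and grows by at most $5$ after one of the third. Each visit to $B_2$ adds an error bounded independently of $N_2$. Since $Y$ is bounded,
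\begin{equation}\label{c1}
n_2\le5n_3+o.
\end{equation}

For $x<y<z<x+1$ consider
\[
\Delta=\frac{\sin\pi(y-x)\,\sin\pi(z-y)}{\sin\pi(z-x)}.
\]
A M\"obius map multiplies $\Delta$ by its derivative at $y$, so $F'_\theta$ multiplies it by $DF_\theta(y)e^{O(\varepsilon)}$. For a given arc $[x,z]$, the maximum of $\Delta$ is attained at the midpoint. It equals $\frac12\tan\frac\pi2(z-x)$, which increases with the arc. Hence the bounded function $V=\log\tan\frac\pi2|I|$ on $\tX$ satisfies
\[
V\circ\tg\ge V+\log DF_\theta(m)-O(\varepsilon).
\]
Summing between visits to $B_2$ gives $\sum_{j<n}\log DF_{g^j\theta}(Y_j)\le o$. Therefore
\begin{equation}\label{c2}
n_1/2-n_2-n_3\le o.
\end{equation}

\emph{Step 3: the dimension count.} Intersect the sets of the group $O_+$ with $\{\psi>-\frac1{10}\}$, and those of the group $O_-$ with $\{\psi<\frac1{10}\}$. They still cover $X$, because $\psi\ge0$ forces $f>-1$ and $\psi\le0$ forces $f<1$. Intersect them all with $\{\alpha>0\}$ and add the set $\{\alpha<1\}$. The resulting cover $\cV$ has order $0$ where $\alpha=0$. Where $\alpha=1$ its order is at most $D$, and at most $D/2$ if $|\psi|\ge\frac1{10}$. The remaining points lie in $B_1$, and there the order is at most $D+1$.

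Let $B'=\bigcup_{0\le i<N}g^iB_1$, and let $O$ be a neighbourhood of $B'$ so small that segments of length $n$ spend time $o$ in it. Let $\cV'$ consist of $X\setminus B'$ and the sets $U\cap O$, $U\in\cU$. Its order is $0$ outside $O$. Every $\theta\notin B'$ has $\alpha(g^{-i}\theta)=1$ for some $0\le i<N$. Hence the non-empty members of $\bigvee_{-N<j<n}g^{-j}(\cV\vee\cV')$ refine $\cU^n$. By \eqref{order}, some orbit segment satisfies
\[
cn\le D(n_1+n_2+n_3/2)+o,
\]
and so $n_1+n_2+n_3/2\ge0.99\,n/N-o$.

For this segment, \eqref{c0} gives $n_3\le0.02\,n/N+o$, and then \eqref{c1} gives $n_2\le0.1\,n/N+o$. It follows that $n_1\ge0.88\,n/N-o$. This contradicts \eqref{c2}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{arcs}]
Let $\bar F$ be the map induced on $X\times\T$. We first find an attractor--repeller pair in the sense of Conley. By Lemma \ref{dich}, for some $t>0$ the function
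\[
\Psi_\theta(y)=\sup_{n\ge0}\ (F+t)^n_{g^{-n}\theta}\big((F-t)^{-n}_\theta(y)\big)
\]
is finite. It is lower semicontinuous, non-decreasing in $y$, and commutes with $y\mapsto y+1$. The same holds for its iterates $\Psi^k_\theta$ in a fixed fiber, and
\[
\Psi^k_{g\theta}\circ(F_\theta-t)\ge(F_\theta+t)\circ\Psi^k_\theta\qquad(k\ge1).
\]
Choose $0<\delta<t/3$ such that $|y-y'|\le\delta$ implies $|F_\theta(y)-F_\theta(y')|\le t/3$. For $m\in\Z$ we obtain
\[
\Psi^k_\theta(y)>y+m-\delta\ \text{ and }\ |y'-F_\theta(y)|\le t/3\quad\Longrightarrow\quad\Psi^k_{g\theta}(y')>y'+m+\delta.
\]
By the pigeonhole principle, there are $\theta$, $y$, $k\ge1$ and $m$ with $|\Psi^k_\theta(y)-y-m|<\delta$. So the open set $U=\{\Psi^k_\theta(y)>y+m+\delta\}\subset X\times\T$ is neither empty nor everything. It contains the fiberwise $t/3$-neighbourhood of $\bar F(U)$.

The sets
\[
A=\bigcap_{n\ge1}\bar F^n(\overline U),\qquad R=\bigcap_{n\ge0}\bar F^{-n}(U^c)
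\]
are non-empty, compact and invariant, so both project onto $X$. The upper semicontinuous map $\theta\mapsto R_\theta$ has a point of continuity, by Baire's theorem. Over this point, $\bar F(\overline U)$ is at distance at least $t/3$ from $R$. Thus the invariant compact set $A\cap R$ misses a fiber, and by minimality it is empty. Every compact set disjoint from $R$ is eventually mapped into $U$, so its iterates approach $A$ uniformly.

Call a component of $\T\setminus(A_\theta\cup R_\theta)$ \emph{mixed} if it has one end in each set. Their number $2q(\theta)$ is positive, finite and $g$-invariant. Pick a point in each mixed component over $\theta_0$. These points cut $\T$ into closed arcs that alternately avoid $A_\theta$ and $R_\theta$, for all $\theta$ near $\theta_0$. Hence $q(\theta)\le q(\theta_0)$ nearby, and $q$ is constant by minimality. It follows that the same points lie one in each mixed component over all nearby $\theta$. By a partition of unity we can therefore choose a point in every mixed component, continuously over $X$.

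Enumerate in increasing order, as $(x_i)_{i\in\Z}$, the lifts of the chosen points in the components whose left end is in $R_\theta$. Put $\zeta(\theta)=x_1+\dots+x_q\bmod1$, and give the component of $x_i$ the label $a=(x_i+\dots+x_{i+q-1})/q$. This identifies these lifted components with the points of $\tX$. Since $F$ preserves their order, it acts on labels by adding a continuous function $\varphi(\theta)$, and $q\varphi=\zeta\circ g-\zeta\bmod1$.

Let $\sigma_0^-(\theta,a)=x_i$, and let $\sigma_0^+(\theta,a)$ be the chosen point in the next mixed component. The arcs $[\sigma_0^-,\sigma_0^+]$ form a compact neighbourhood of $A$ that is disjoint from $R$. So some $F^n$ maps each of them into the arc over its image under $\tg^n$. The multigraphs
\[
\sigma^-=\max_{0\le j<n}F^j(\sigma_0^-\circ\tg^{-j}),\qquad\sigma^+=\min_{0\le j<n}F^j(\sigma_0^+\circ\tg^{-j})
\]
lie in the same components as $\sigma_0^\pm$, so $\sigma^-<\sigma^+<\sigma^-+1$. They satisfy $F(\sigma^-)\ge\sigma^-\circ\tg$ and $F(\sigma^+)\le\sigma^+\circ\tg$, as required.
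\end{proof}

\begin{thebibliography}{WZJ}

\bibitem[AB]{AB} A. Avila, J. Bochi, \emph{A uniform dichotomy for generic $\mathrm{SL}(2,\R)$ cocycles over a minimal base}, Bull. Soc. Math. France 135 (2007).

\bibitem[ABD]{ABD} A. Avila, J. Bochi, D. Damanik, \emph{Opening gaps in the spectrum of strictly ergodic Schr\"odinger operators}, J. Eur. Math. Soc. 14 (2012).

\bibitem[BJ]{BJ} K. Bjerkl\"ov, T. J\"ager, \emph{Rotation numbers for quasiperiodically forced circle maps: mode-locking vs.\ strict monotonicity}, J. Amer. Math. Soc. 22 (2009).

\bibitem[FH]{FH} A. Fathi, M. Herman, \emph{Existence de diff\'eomorphismes minimaux}, Ast\'erisque 49 (1977).

\bibitem[F]{F} H. Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer. J. Math. 83 (1961).

\bibitem[H]{H} M. Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2}, Comment. Math. Helv. 58 (1983).

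\bibitem[KS]{KS} D. Kerr, G. Szab\'o, \emph{Almost finiteness and the small boundary property}, Comm. Math. Phys. 374 (2020).

\bibitem[L]{L} E. Lindenstrauss, \emph{Mean dimension, small entropy factors and an embedding theorem}, Publ. Math. IH\'ES 89 (1999).

\bibitem[LW]{LW} E. Lindenstrauss, B. Weiss, \emph{Mean topological dimension}, Israel J. Math. 115 (2000).

\bibitem[WZ]{WZ} Jian Wang, Z. Zhang, \emph{Density of mode-locking property for quasi-periodically forced Arnold circle maps}, arXiv:2209.02087.

\bibitem[WZJ]{WZJ} Jing Wang, Q. Zhou, T. J\"ager, \emph{Genericity of mode-locking for quasiperiodically forced circle maps}, Adv. Math. 348 (2019).

\bibitem[Z]{Z} Z. Zhang, \emph{On topological genericity of the mode-locking phenomenon}, Math. Ann. 376 (2020); arXiv:1712.02481.

\end{thebibliography}

\end{document}
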